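\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\uinc}{u^{\rm inc}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[A short proof of corner and edge scattering]{A short proof of corner and edge scattering for anisotropic inhomogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
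Kow, Salo and Shahgholian showed that a penetrable medium with a corner or an edge point scatters every incident wave, provided that the refractive index jumps at that point and the anisotropic contrast vanishes there to order greater than two. We give a short proof, valid in all dimensions, which consists of one compactness argument in $L^{2}$ and one trigonometric integral. It needs no free boundary theory and allows measurable coefficients. The same argument gives a result for jumps of the leading coefficient at irrational angles. We also show by examples that their statements on irrational angles, and on limits of corners of convex domains, need additional hypotheses.
\end{abstract}

\subjclass[2020]{35J15, 35P25, 35R35}
\keywords{corner scattering, anisotropic media, blowup, harmonic polynomials}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mathematical model}

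Fix $n\ge2$, a wave number $\kappa>0$ and a bounded open set $D\subset\mR^{n}$. A medium $(D,A,\rho)$ is given by a bounded measurable matrix function $A$, which is real, symmetric and uniformly elliptic, and a function $\rho\in L^{\infty}(\mR^{n})$, with $A=\id$ and $\rho=1$ outside $D$. We write $h=\kappa^{2}(\rho-1)$. An \emph{incident wave} is a solution $\uinc\not\equiv0$ of $(\Delta+\kappa^{2})\uinc=0$ in $\mR^{n}$.

We call $\uinc$ \emph{nonscattering} if there is $w\in H^{1}_{\rm loc}(\mR^{n})$ such that
\begin{equation}\label{eq:ns}
\left\{\begin{aligned}
&\nabla\cdot A\nabla w+\kappa^{2}\rho w=-h\uinc-\nabla\cdot(A-\id)\nabla\uinc &&\text{in $\mR^{n}$,}\\
&w=0&&\text{a.e.\ in $\mR^{n}\setminus D$.}
\end{aligned}\right.
\end{equation}
Otherwise the medium \emph{scatters} $\uinc$. For the Lipschitz media of \cite{KSS25}, the first equation has a unique outgoing solution, the scattered field, and \eqref{eq:ns} says that this field vanishes outside $\overline D$.

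\subsection{Definitions and terminology}

We write $x=(x',x'')\in\mR^{2}\times\mR^{n-2}$ and $x'=(s\cos\theta,s\sin\theta)$. The variable $x''$ is absent when $n=2$. For $\theta_{0}\in(0,2\pi)\setminus\{\pi\}$, let
\[
K=\{x: s\ge0,\ \abs{\theta}\le\theta_{0}/2\}.
\]

\begin{definition}\label{def:wedge}
A point $x_{0}\in\partial D$ is a \emph{wedge point} of angle $\theta_{0}$ if, after a rigid motion taking $x_{0}$ to $0$, we have $\chi_{D}(r\,\cdot)\to\chi_{K}$ in $L^{1}_{\rm loc}(\mR^{n})$ as $r\to0$.
\end{definition}

At a wedge point we always use these coordinates. We also need two notions from \cite{KSS25}. A planar boundary is \emph{piecewise $C^{1}$} if, in orthonormal coordinates centered at any of its points, $D$ is locally $\{x_{2}>\eta(x_{1})\}$, where $\eta$ is continuous and is $C^{1}$ up to $0$ from either side. For $n\ge3$, an \emph{edge point} is a point $x_{0}$ near which $\overline D=\Phi^{-1}(K)$, where $\Phi$ is a local $C^{1}$ diffeomorphism with $\Phi(x_{0})=0$ whose differential at $x_{0}$ is a rotation.

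\subsection{Methodology}

The proofs of \cite[Theorems~1.4 and~1.6]{KSS25} follow \cite{SS25} and study $w(rx)/r^{m+2}$, where $m$ is the vanishing order of $\uinc$. They use Lipschitz regularity, a sharp decay estimate, a monotonicity formula, a classification of planar blowups, non-degeneracy, weak flatness and, for edges, Federer's dimension reduction. We replace all of these by two steps.

First, we divide $w(r\,\cdot)$ by
\[
\norm{w(r\,\cdot)}_{L^{2}(B_{1})}+r^{m+2}.
\]
Because of its second term, this quantity is automatically doubling along some sequence $r_{j}\to0$. Hence a blowup limit exists without any decay estimate. It gives a solution of $\Delta v=H\chi_{K}$ supported in $K$, where $H$ is the leading Taylor term of $\uinc$.

Second, this limit problem is linear and has at most one solution. We may therefore differentiate it along the edge until its right-hand side is two-dimensional, and the solution then inherits the symmetries of that right-hand side. A single Fourier coefficient gives a contradiction. The only tools are Caccioppoli's inequality, Rellich's compactness theorem, and the analyticity of solutions of the Laplace and Helmholtz equations.

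Several ingredients come from earlier work. Ruling out a harmonic blowup because it vanishes in an exterior cone is the mechanism behind the decay estimates in \cite[Lemma~2.1]{KSS25} and \cite[Section~2]{SS25}; the latter attributes the argument to Karp and Shahgholian. Normalizing a solution by its own norm and selecting doubling scales are standard devices. Uniqueness for the Cauchy problem is used in place of a monotonicity formula in \cite[Section~3]{KSS25} and, for elastic waves, in \cite{KSS26}. Both arguments still rest on the Lipschitz and decay estimates. Finally, the obstruction in a planar sector is known, see \cite{EH18} and \cite[Lemma~3.9]{SS25}. No result from these papers is used in our proofs.

\subsection{Statements of the main results and related work}

As in \cite{KSS25}, we distinguish two cases, according to whether the term containing $A-\id$ in \eqref{eq:ns} survives in the blowup. When it does, it produces a boundary condition of Bernoulli type.

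\subsubsection{Vanishing Bernoulli condition}

The main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $x_{0}$ be a wedge point of $D$. Suppose that, as $x\to x_{0}$ in $D$,
\begin{equation}\label{eq:hyp}
h(x)\to h_{0}\neq0\qquad\text{and}\qquad\abs{A(x)-\id}=o(\abs{x-x_{0}}^{2}).
\end{equation}
Then $(D,A,\rho)$ scatters every incident wave.
\end{theorem}

In \cite[Theorems~1.4 and~1.6]{KSS25} it is assumed that $A\in C^{1}(\overline D)$, with $\abs{A-\id}\le C\abs{x-x_{0}}^{2+\alpha}$ and $\abs{\nabla A}\le C\abs{x-x_{0}}^{1+\alpha}$. The authors suggest that $\abs{x-x_{0}}^{\alpha}$ could be replaced by a double-Dini modulus. By Theorem~\ref{thm:main}, any modulus will do, and no condition on $\nabla A$ is needed. For the domains considered there we obtain:

\begin{corollary}\label{cor:main}
Let $D$ have Lipschitz boundary and let $x_{0}\in\partial D$. Suppose that $h|_{D}$ extends continuously to $\overline D$ near $x_{0}$ and that \eqref{eq:hyp} holds. Then $(D,A,\rho)$ scatters every incident wave in each of the following cases:
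\begin{enumerate}
\item[(a)] $n=2$, and $\partial D$ is piecewise $C^{1}$ but not $C^{1}$ near $x_{0}$;
\item[(b)] $n=2$, $D$ is convex, and $x_{0}$ is a singular point of $\partial D$, that is, a point with more than one supporting line;
\item[(c)] $n=2$, $D$ is convex, $\partial D$ is not $C^{1}$ in any neighborhood of $x_{0}$, and $A=\id$ near $x_{0}$;
\item[(d)] $n\ge3$ and $x_{0}$ is an edge point.
\end{enumerate}
\end{corollary}

Case (d) contains \cite[Theorem~1.6]{KSS25}. Cases (a) and (b) contain \cite[Theorem~1.4]{KSS25}, understood as it is announced there, as a theorem about a singular boundary point. Its formal hypothesis is that $\partial D$ is not $C^{1}$ \emph{near} $x_{0}$. For convex $D$ this wording admits one more situation: $\partial D$ has a tangent at $x_{0}$, and corners accumulate at $x_{0}$. Case (c) covers this for $A=\id$, which is the setting of \cite{SS25}. For general $A$ we do not prove it, because it is false.

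\begin{proposition}\label{prop:convex}
There is a medium with a nonscattering incident wave such that $D\subset\mR^{2}$ is convex, $A$ and $\rho>0$ are $C^{\infty}$ on $\overline D$, and the following holds at some $x_{0}\in\partial D$: one has $\rho(x_{0})\neq1$, the matrix $A-\id$ vanishes to infinite order at $x_{0}$, and $x_{0}$ is a limit of corners of $D$.
\end{proposition}

The step affected is \cite[Proposition~2.8(b)]{KSS25}, where flatness is obtained at $x_{0}$ but is then used at neighboring points as well.

Corner scattering was discovered in \cite{BPS14} by means of complex geometric optics solutions; see also \cite{PSV17}. That method was extended to scalar $A$ in \cite{CX21,Xia22}. In particular, \cite{Xia22} treats planar corners at which $A-1$ vanishes to order greater than two. For $A=\id$, piecewise $C^{2}$ corners and edges in two and three dimensions were handled in \cite{EH18} through elliptic theory in weighted spaces, and the $C^{1}$ case in \cite{SS25}. The free boundary approach to nonscattering originates in \cite{CV23,SS21}. We refer to \cite{CV26} for a survey.

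\subsubsection{Nonvanishing Bernoulli condition}

The same proof gives a result when $A$ jumps at $x_{0}$. Here $\rho$ is only assumed to be bounded.

\begin{theorem}\label{thm:jump}
Let $x_{0}$ be a wedge point of angle $\theta_{0}\notin\pi\mQ$, and suppose that $A(x)\to a\,\id$ as $x\to x_{0}$ in $D$, where $a\neq1$. Then $(D,A,\rho)$ scatters every incident wave such that
\begin{enumerate}
\item[(i)] $\uinc(x_{0})=0$ or $\nabla\uinc(x_{0})\neq0$, and
\item[(ii)] the leading Taylor term of $\uinc-\uinc(x_{0})$ at $x_{0}$ is not invariant under all rotations of $x'$.
\end{enumerate}
For $n=2$, condition {\rm(ii)} follows from {\rm(i)}.
\end{theorem}

For scalar $A$ in the plane, results of this kind, with conditions on the vanishing of $\uinc$ and its gradient, appear in \cite{CX21,Xia22}. Condition (ii) cannot be dropped. Indeed, if $T$ is any triangle, $D=T\times(0,\pi)^{n-2}$ with $n\ge3$, and $A=2\,\id$, $\rho=2$ in $D$, then $\uinc=\cos x_{3}$ and $w=0$ satisfy \eqref{eq:ns} with $\kappa=1$. This is an instance of the construction by Neumann eigenfunctions in \cite{CHLX24}.

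Theorems~1.7 and~1.9 of \cite{KSS25} assert that \emph{every} incident wave is scattered at an irrational angle if $\rho(x_{0})=1$ and $A(x_{0})-\id$ is a nonzero multiple of an orthogonal matrix. The next proposition is a counterexample to both statements, and shows the need for (i).

\begin{proposition}\label{prop:lens}
For every $n\ge2$ there is a medium with a nonscattering incident wave such that $A=2\,\id$ in $D$, $\rho\in C^{\infty}(\overline D)$ is positive, and $\rho=1$ on $\partial D$. Here $D$ is a simply connected, piecewise smooth Lipschitz domain with connected exterior, which has a corner (if $n=2$) or an edge point (if $n\ge3$) of angle $\theta_{0}\notin\pi\mQ$.
\end{proposition}

The argument in \cite[Section~3]{KSS25} takes the leading term of $\uinc-\uinc(x_{0})$ to be harmonic, and this fails when (i) fails.

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

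Let $x_{0}=0$ be a wedge point. Harmonic distributions are real analytic, and $B_{1}\setminus K$ is open and nonempty. Therefore
\begin{equation}\label{eq:ucp}
\Delta v=0\text{ in }B_{1},\quad v=0\text{ in }B_{1}\setminus K\qquad\Longrightarrow\qquad v=0\text{ in }B_{1}.
\end{equation}

\subsection{Blowup along doubling scales}

\begin{lemma}\label{lem:blowup}
Let $M$ be a bounded, real symmetric, uniformly elliptic matrix function with $M(x)\to\id$ as $x\to0$. Let $q\in L^{\infty}$ and $f,F\in L^{2}_{\rm loc}$. Suppose that $w\in H^{1}_{\rm loc}(\mR^{n})$ vanishes a.e.\ outside $D$ and solves
\[
\nabla\cdot M\nabla w+qw=f+\nabla\cdot F.
\]
Suppose also that, for some $d>0$,
\[
f_{r}:=r^{2-d}f(r\,\cdot)\to f_{0},\qquad F_{r}:=r^{1-d}F(r\,\cdot)\to F_{0}\qquad\text{in $L^{2}(B_{2})$ as $r\to0$.}
\]
Then there is $v\in H^{1}(B_{1})$ with $\Delta v=f_{0}+\nabla\cdot F_{0}$ in $B_{1}$ and $v=0$ in $B_{1}\setminus K$.
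\end{lemma}

\begin{proof}
Put $N(r)=\norm{w(r\,\cdot)}_{L^{2}(B_{1})}+r^{d}$. There is a sequence $r_{j}\to0$ with $N(2r_{j})\le2^{d+1}N(r_{j})$. Otherwise the opposite inequality would hold for all $r$ up to some $r_{0}>0$, and iteration would give
\[
(2^{-\ell}r_{0})^{d}\le N(2^{-\ell}r_{0})\le2^{-\ell(d+1)}N(r_{0}),
\]
which is false for large $\ell$.

Set $w_{j}=w(r_{j}\,\cdot)/N(r_{j})$ and $t_{j}=r_{j}^{d}/N(r_{j})$. Then
\begin{equation}\label{eq:normal}
\norm{w_{j}}_{L^{2}(B_{1})}+t_{j}=1,\qquad\norm{w_{j}}_{L^{2}(B_{2})}\le2^{n/2}\frac{N(2r_{j})}{N(r_{j})}\le2^{n/2+d+1},
\end{equation}
and
\begin{equation}\label{eq:scaled}
\nabla\cdot M(r_{j}x)\nabla w_{j}+r_{j}^{2}q(r_{j}x)w_{j}=t_{j}(f_{r_{j}}+\nabla\cdot F_{r_{j}}).
\end{equation}
Testing \eqref{eq:scaled} with $\zeta^{2}\overline{w_{j}}$, where $\zeta\in C_{c}^{\infty}(B_{2})$ is real and equals $1$ on $B_{1}$, gives Caccioppoli's inequality
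\[
\norm{\nabla w_{j}}_{L^{2}(B_{1})}\le C\bigl(\norm{w_{j}}_{L^{2}(B_{2})}+\norm{f_{r_{j}}}_{L^{2}(B_{2})}+\norm{F_{r_{j}}}_{L^{2}(B_{2})}\bigr),
\]
with $C$ independent of $j$. So $(w_{j})$ is bounded in $H^{1}(B_{1})$. Along a subsequence, $t_{j}\to t\in[0,1]$, and $w_{j}\to w_{\infty}$ weakly in $H^{1}(B_{1})$ and strongly in $L^{2}(B_{1})$. Since $M(r_{j}\,\cdot)\to\id$ uniformly on $B_{1}$, we may pass to the limit in \eqref{eq:normal}, in \eqref{eq:scaled}, and in the identity $w_{j}=\chi_{D}(r_{j}\,\cdot)w_{j}$. This gives
\[
\norm{w_{\infty}}_{L^{2}(B_{1})}+t=1,\qquad\Delta w_{\infty}=t(f_{0}+\nabla\cdot F_{0}),\qquad w_{\infty}=\chi_{K}w_{\infty}.
\]
If $t=0$, then $w_{\infty}=0$ by \eqref{eq:ucp}, contradicting the first identity. Hence $t>0$, and we take $v=w_{\infty}/t$.
\end{proof}

\subsection{Nonexistence of blowup solutions}

\begin{lemma}\label{lem:wedge}
Let $H\not\equiv0$ be a harmonic homogeneous polynomial. No distribution $v$ satisfies $\Delta v=H\chi_{K}$ in $B_{1}$ and $v=0$ in $B_{1}\setminus K$.
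\end{lemma}

\begin{proof}
Suppose that $v$ does. Choose a derivative $\partial^{\beta}$ in the variables $x''$, of the highest possible order, such that $P:=\partial^{\beta}H\not\equiv0$ (for $n=2$, take $P=H$). Then $P$ is independent of $x''$, harmonic, and homogeneous of some degree $k\ge0$. Thus
\begin{equation}\label{eq:P}
P=s^{k}p(\theta),\qquad p(\theta)=c_{+}e^{\bfi k\theta}+c_{-}e^{-\bfi k\theta},
\end{equation}
where we take $c_{-}=0$ if $k=0$. After the reflection $\theta\mapsto-\theta$, if necessary, we have $\abs{c_{+}}\ge\abs{c_{-}}$ and $c_{+}\neq0$.

Since $\chi_{K}$ is independent of $x''$, the distribution $V=\partial^{\beta}v$ solves $\Delta V=P\chi_{K}$. The right-hand side is independent of $x''$ and homogeneous of degree $k$. As $\Delta(x\cdot\nabla V)=(x\cdot\nabla+2)\Delta V$, the distributions
\[
\partial_{3}V,\ \dots,\ \partial_{n}V\qquad\text{and}\qquad x\cdot\nabla V-(k+2)V
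\]
are harmonic in $B_{1}$. They vanish outside $K$, so they are zero by \eqref{eq:ucp}. Hence $V=s^{k+2}\phi(\theta)$ for $s>0$, where $\phi$ is a distribution on the circle, and
\[
\phi''+(k+2)^{2}\phi=\chi p,\qquad\chi:=\chi_{[-\theta_{0}/2,\theta_{0}/2]}.
\]
The left-hand side annihilates the test function $e^{-\bfi(k+2)\theta}$. Therefore
\begin{equation}\label{eq:sine}
0=\int_{-\theta_{0}/2}^{\theta_{0}/2}p(\theta)e^{-\bfi(k+2)\theta}\,\rmd\theta=c_{+}\sin\theta_{0}+c_{-}\frac{\sin((k+1)\theta_{0})}{k+1}.
\end{equation}
Since $\sin\theta_{0}\neq0$, this is impossible for $k=0$. For $k\ge1$ we use $e^{2\bfi\theta_{0}}\neq1$ to get
\[
\left|\frac{\sin((k+1)\theta_{0})}{\sin\theta_{0}}\right|=\bigl|1+e^{2\bfi\theta_{0}}+\dots+e^{2\bfi k\theta_{0}}\bigr|<k+1.
\]
The first term on the right of \eqref{eq:sine} is then strictly larger in modulus than the second, which is again a contradiction.
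\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:ns} holds. Since $\uinc\not\equiv0$ is real analytic, its Taylor series at $0$ has a first nonzero homogeneous term $H$, of degree $m\ge0$. The terms of degree $m-2$ in the Helmholtz equation give $\Delta H=0$. Apply Lemma~\ref{lem:blowup} with
\[
M=A,\quad q=\kappa^{2}\rho,\quad f=-h\uinc,\quad F=-(A-\id)\nabla\uinc,\quad d=m+2.
\]
By \eqref{eq:hyp} and Definition~\ref{def:wedge}, we have $f_{r}\to-h_{0}H\chi_{K}$ in $L^{2}(B_{2})$, while
\[
\norm{F_{r}}_{L^{\infty}(B_{2})}\le r^{-m-1}\,o(r^{2})\,O(r^{m-1})\to0.
\]
We obtain a solution of $\Delta v=-h_{0}H\chi_{K}$ in $B_{1}$ that vanishes outside $K$. This contradicts Lemma~\ref{lem:wedge}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $x_{0}=0$. In cases (a) and (b), $D$ is locally $\{x_{2}>\eta(x_{1})\}$, where $\eta(0)=0$ and the one-sided derivatives $\eta'(0\pm)$ exist and differ. Since $\eta(rx_{1})/r\to\eta'(0\pm)x_{1}$ for $\pm x_{1}>0$, the functions $\chi_{D}(r\,\cdot)$ converge a.e.\ to the indicator of a sector with angle in $(0,2\pi)\setminus\{\pi\}$. In case (d), $\Phi(rx)/r\to Qx$ for a rotation $Q$, so $\chi_{\overline D}(rx)\to\chi_{K}(Qx)$ for a.e.\ $x$, and $\partial D$ has measure zero. By dominated convergence, $0$ is a wedge point in these three cases, and Theorem~\ref{thm:main} applies.

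In case (c) there are singular points arbitrarily close to $0$, because a convex function that is differentiable on an open interval is $C^{1}$ there. Condition \eqref{eq:hyp} holds at every boundary point close to $0$, so (b) applies at one of these singular points.
\end{proof}

\section{Proof of Theorem~\ref{thm:jump}}

Suppose that \eqref{eq:ns} holds. Let $H$ be the leading Taylor term of $\uinc-\uinc(0)$, of degree $m\ge1$. By (i), $H$ is either linear or the leading term of $\uinc$, so it is harmonic. If $n=2$ it is therefore not radial, which proves the last assertion of the theorem.

Put $M=A/a$ in $D$ and $M=\id$ elsewhere. Since $\nabla w=0$ a.e.\ on $\{w=0\}$, we have $A\nabla w=aM\nabla w$. Divide \eqref{eq:ns} by $a$ and apply Lemma~\ref{lem:blowup} with $d=m$. By (i) we have $f_{r}=O(r)$, and $F_{r}\to(a^{-1}-1)\chi_{K}\nabla H$. After multiplication by a constant we obtain
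\[
\Delta v=\nabla\cdot(\chi_{K}\nabla H)\text{ in }B_{1},\qquad v=0\text{ in }B_{1}\setminus K.
\]
The average $H_{0}$ of $H$ over all rotations of $x'$ is harmonic, and its gradient is tangent to both faces of $K$. Hence $\nabla\cdot(\chi_{K}\nabla H_{0})=0$, and we may replace $H$ by $H-H_{0}$, which is nonzero by (ii).

Take $P=\partial^{\beta}H$ and $V=\partial^{\beta}v$ as in the proof of Lemma~\ref{lem:wedge}. The rotational average of $P$ is zero, so $k\ge1$ in \eqref{eq:P}. Now $\Delta V=\nabla\cdot(\chi_{K}\nabla P)$ is independent of $x''$ and homogeneous of degree $k-2$. As before, \eqref{eq:ucp} gives $V=s^{k}\phi(\theta)$ for $s>0$, and
\[
\phi''+k^{2}\phi=(\chi p')'+k^{2}\chi p.
\]
Testing with $e^{\pm\bfi k\theta}$, we find
\[
0=\int_{-\theta_{0}/2}^{\theta_{0}/2}(k^{2}p\mp\bfi kp')e^{\pm\bfi k\theta}\,\rmd\theta=2kc_{\pm}\sin(k\theta_{0}).
\]
Since $\theta_{0}\notin\pi\mQ$, this forces $P\equiv0$, a contradiction. \qed

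\section{Proof of Propositions~\ref{prop:convex} and~\ref{prop:lens}}

These examples play no role in the proofs above. In both, $\kappa=1$, and the incident wave is denoted by $U$. It suffices to find $u\in C^{\infty}(\overline D)$ such that
\begin{equation}\label{eq:glue}
\nabla\cdot A\nabla u+\rho u=0\text{ in }D,\qquad u=U\ \text{ and }\ A\nabla u=\nabla U\text{ on }\partial D,
\end{equation}
where boundary values are taken from inside $D$. Integration by parts then shows that $w=(u-U)\chi_{D}$ satisfies \eqref{eq:ns}.

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Let $U=J_{0}(\abs{x})$, where $J_{0}$ is the Bessel function, and let $R$ be the first positive zero of $J_{0}$. Recall that $J_{0}'<0$ on $(0,R]$. Let $g$ be the decreasing local inverse of $J_{0}$ with $g(0)=R$. The function
\[
\omega(\theta)=e^{-1/\sin^{2}\theta}\sin(1/\sin\theta),
\]
extended by $0$ where $\sin\theta=0$, is smooth and $2\pi$-periodic. It vanishes to infinite order at $0$ and has simple zeros accumulating at $0$. For small $\epsilon>0$ put
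\[
D=\{s<g(\epsilon\abs{\omega(\theta)})\}\subset B_{R},\qquad x_{0}=(R,0).
\]
The two domains $\{s<g(\pm\epsilon\omega(\theta))\}$ are $C^{2}$-small perturbations of $B_{R}$ and hence convex. So is their intersection, which is $D$. Each simple zero of $\omega$ gives a corner of $D$, and these corners accumulate at $x_{0}$.

Let $\zeta$ be a smooth radial function equal to $0$ on $B_{R/4}$ and to $1$ outside $B_{R/2}$. On $\overline{B_{R}}$ define
\[
\psi=\epsilon^{2}\zeta\omega^{2},\qquad\sigma=U^{2}-\psi,\qquad u=(1+\epsilon\sigma)U,\qquad X=(1+3\epsilon\sigma)\nabla U.
\]
On $\partial D$ we have $\sigma=0$, so $u=U$ and $X=\nabla U$ there. To obtain \eqref{eq:glue}, it remains to arrange that $A\nabla u=X$ and $\rho u=-\nabla\cdot X$ in $D$.

The smooth vector field
\[
E:=X-\nabla u=\epsilon(U\nabla\psi-2\psi\nabla U)
\]
vanishes on $B_{R/4}$, and vanishes to infinite order at $x_{0}$. The field $\xi:=\nabla u=\nabla U+O(\epsilon)$ is bounded away from zero for $R/4\le\abs{x}\le R$. Set $A=\id$ on $B_{R/4}$ and
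\[
A=\id+\frac{E\otimes\xi+\xi\otimes E}{\abs{\xi}^{2}}-\frac{(E\cdot\xi)\,\xi\otimes\xi}{\abs{\xi}^{4}}
\]
on the rest of $D$. Then $A$ is symmetric and smooth up to $\partial D$, and $A\xi=\xi+E=X$. Moreover, $A-\id$ is $O(\epsilon)$, so $A$ is uniformly elliptic, and $A-\id$ vanishes to infinite order at $x_{0}$.

Since $\Delta U=-U$, the identity $\rho u=-\nabla\cdot X$ holds with
\[
\rho=\frac{1+3\epsilon\sigma-6\epsilon\abs{\nabla U}^{2}+3\epsilon U^{-1}\nabla\psi\cdot\nabla U}{1+\epsilon\sigma}.
\]
Outside $B_{R/2}$ the function $\psi$ depends only on $\theta$, so $\nabla\psi\cdot\nabla U=0$ there, while $U>0$ in $B_{R}$. Thus $\rho$ is smooth on $\overline D$, and $\rho=1+O(\epsilon)$ is positive. Finally, $\rho(x_{0})=1-6\epsilon J_{0}'(R)^{2}\neq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lens}]
Write $x=(x_{1},y)$ with $y\in\mR^{n-1}$. Let $G(\abs{y})$ be the average of $\cos(y\cdot e)$ over unit vectors $e\in\mR^{n-1}$. This is an oscillating function of Bessel type, equal to the cosine if $n=2$, with $\abs{G}\le1=G(0)$ and
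\[
G''(\tau)+\frac{n-2}{\tau}G'(\tau)+G(\tau)=0.
\]
Let $R$ be the first positive zero of $G'$, and put $\gamma=-G(R)$. Since $G'<0$ on $(0,R)$, the equation gives $\gamma=G''(R)\ge0$. Uniqueness for the equation excludes $\gamma=0$, so $0<\gamma\le1$.

For $0<\lambda<1$ set
\[
U=\cos x_{1}+\lambda G(\abs{y}),\qquad c=1-\lambda\gamma>0,
\]
so that $(\Delta+1)U=0$. Consider the lens
\[
D=\{\abs{y}<R,\ \abs{x_{1}}<\eta(\abs{y})\},\qquad\eta=2\arcsin\sqrt{\lambda(G+\gamma)/2}.
\]
As $U-c=\lambda(G+\gamma)-2\sin^{2}(x_{1}/2)$, we have $U>c$ in $D$ and $U=c$ on $\partial D$. The function $G+\gamma$ has a double zero at $R$, with second derivative $\gamma$. Hence $\eta$ is smooth on $[0,R]$, with $\eta(R)=0$ and $\eta'(R)=-\sqrt{\lambda\gamma}$. Thus $D$ is bounded by two smooth graphs, which meet along $\{x_{1}=0,\ \abs{y}=R\}$ at the angle $\theta_{0}=2\arctan\sqrt{\lambda\gamma}$. We choose $\lambda$ so that $\theta_{0}\notin\pi\mQ$.

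In $D$ take
\[
A=2\,\id,\qquad u=\frac{U+c}{2},\qquad\rho=\frac{2U}{U+c}.
\]
Then $A\nabla u=\nabla U$ and $\rho u=U$ in $D$, and $u=U$ on $\partial D$, so \eqref{eq:glue} holds. The function $\rho$ is smooth and positive on $\overline D$ and equals $1$ on $\partial D$.
\end{proof}

\end{document}
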